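\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NNG}{\mathcal{PC}_{\geq0}}
\newcommand{\MM}{\mathcal{M}_{\geq0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Pentagons and large faces]{Pentagons and large faces of infinite planar graphs with non-negative $\Psi$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akama, Hua, Su and Wang proved that an infinite planar graph with non-negative $\Psi$-curvature, the edge curvature of Woess, has at most one vertex or face of degree at least $8$. We lower the threshold to the optimal value $7$, and show that such a vertex or face forces the total curvature to be $1$. We also obtain the sharp bound $7$ for the number of vertices and faces of degree $5$. For $4$-regular infinite planar graphs with non-negative combinatorial curvature, we determine all possible combinations of the numbers of $k$-gons, $k\neq3,4,6$.
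\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Combinatorial curvature carries the comparison geometry of surfaces over to planar graphs, see e.g. \cite{St76,Hi01,DM07,CC08,HJL15,HS22}.

By a \emph{planar graph} $G=(V,E,F)$ we mean a tessellation of $\mathbb S^2$ or $\R^2$. Thus $(V,E)$ is simple and connected, the embedding is locally finite, the closed faces are disks, each edge lies in two of them, and two closed faces that meet do so in one vertex or one edge. All degrees $|x|$ of vertices and $|\sigma|$ of faces are at least $3$. The \emph{combinatorial curvature} of a vertex is
\[
\Phi(x)=1-\frac{|x|}{2}+\sum_{\sigma\in F:\,x\in\overline\sigma}\frac1{|\sigma|}.
\]
Let $\NNG$ be the class of planar graphs with $\Phi\geq0$, and write $\Phi(G)=\sum_x\Phi(x)$ for the total curvature. It equals $2$ for finite graphs. For infinite graphs it was bounded by DeVos and Mohar.

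\begin{theorem}[\cite{DM07}]\label{thm:DM}
If $G\in\NNG$ is infinite, then $\Phi(G)\leq1$.
\end{theorem}

Hua and Su \cite{HS22} proved that $12\Phi(G)$ is an integer. Equality holds in Theorem~\ref{thm:DM} whenever $G$ has a face of degree at least $43$, see \cite{CC08,HJL15}.

The class $\NNG$ is not closed under planar duality. For this reason Akama, Hua, Su and Wang \cite{AHSW} studied a curvature due to Woess \cite{Wo98}. For an edge $e$ with ends $x_1,x_2$ lying between the faces $\sigma_1,\sigma_2$, it is
\[
\Psi(e)=\frac1{|x_1|}+\frac1{|x_2|}+\frac1{|\sigma_1|}+\frac1{|\sigma_2|}-1.
\]
The class $\MM$ of planar graphs with $\Psi\geq0$ is closed under duality. The medial graph $\hat G$ of $G$ is a $4$-regular planar graph \cite[Proposition~2.1]{AHSW}. Its vertices are the edges of $G$, and its combinatorial curvature is $\Psi$. If $V_k$ and $F_k$ count the vertices and faces of degree $k$, then
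\begin{equation}\label{eq:medial}
F_k(\hat G)=V_k(G)+F_k(G).
\end{equation}

\begin{problem}[{\cite[Problem~1.6]{AHSW}}]\label{prob}
How large can $V_k(G)$ and $F_k(G)$ be for an infinite $G\in\MM$?
\end{problem}

The regular tilings show that there is no bound for $k=3,4,6$. For the other degrees, the best previous estimates known to us are the following.

\begin{theorem}[{\cite[Propositions~1.7, 1.8 and Theorem~1.9]{AHSW}}]\label{thm:old}
A $4$-regular infinite $\Gamma\in\NNG$ has no face of degree greater than $12$, and
\[
F_5(\Gamma)\leq21,\qquad F_7(\Gamma)\leq15,\qquad \sum_{k=8}^{12}F_k(\Gamma)\leq1.
\]
\end{theorem}

We call a face \emph{large} if its degree is at least $7$. Our main result extends the last inequality, which is the main theorem of \cite{AHSW}, to all large faces. It also shows that one large face uses up all the available curvature.

\begin{theorem}\label{thm:main}
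Let $\Gamma\in\NNG$ be $4$-regular and infinite, and let $\sigma$ be a face with $|\sigma|\geq7$. Then
\begin{enumerate}[(a)]
\item every other face has degree at most $6$;
\item every pentagon has a vertex in common with $\sigma$;
\item $\Phi(\Gamma)=1$.
\end{enumerate}
\end{theorem}

This leads to a complete list, with twenty entries, of the possible face numbers.

\begin{theorem}\label{thm:list}
A sequence $(f_5,f_7,f_8,f_9,\dots)$ of non-negative integers equals $(F_5(\Gamma),F_7(\Gamma),F_8(\Gamma),F_9(\Gamma),\dots)$ for some $4$-regular infinite $\Gamma\in\NNG$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $f_5\leq6$, and all other entries vanish;
\item $f_5\leq7$, $f_7=1$, and all other entries vanish;
\item $f_k=1$ for one $k$ with $8\leq k\leq12$, and all other entries vanish.
\end{enumerate}
\end{theorem}

\begin{remark}
The threshold $7$ cannot be lowered, since the trihexagonal tiling is flat and has infinitely many hexagons. The assumption that $\Gamma$ is infinite is also needed: Example~\ref{ex:finite} is a finite graph with six heptagons. We do not determine the sharp bounds for finite graphs.
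\end{remark}

As in \cite{AHSW}, we discharge curvature towards the large faces. There, each face of degree at least $8$ collects at least $\frac12$ from its $1$-neighborhood. By Example~\ref{ex:finite}, no rule that is also valid on the sphere can do this for heptagons. We instead transport curvature along paths of arbitrary length. Such a path may fail by running into a large face or by escaping to infinity. We cut the plane along the failing paths and apply the Cohn-Vossen inequality to the pieces. From Theorem~\ref{thm:old} we use only the bound $12$ on the degrees.

By \eqref{eq:medial}, we obtain the sharp answer to Problem~\ref{prob} for every $k$.

\begin{corollary}\label{cor}
Every infinite $G\in\MM$ satisfies
\[
\sum_{k\geq7}\bigl(V_k(G)+F_k(G)\bigr)\leq1,\qquad V_5(G)+F_5(G)\leq7.
\]
If $G$ has a vertex or face of degree $k\geq7$, then $\sum_e\Psi(e)=1$, and for $k\geq8$ also $V_5(G)=F_5(G)=0$. Each of the values $V_5=7$, $F_5=7$, $V_k=1$ and $F_k=1$, $7\leq k\leq12$, is attained.
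\end{corollary}

In \S\ref{sec:pre} we list the vertex patterns and the facts on polyhedral surfaces that we need. In \S\ref{sec:regions} we split the curvature into unit charges and count them on regions of squares. In \S\ref{sec:large} we construct the paths issuing from the large faces. Theorem~\ref{thm:main} is proved in \S\ref{sec:discharge}, and Theorem~\ref{thm:list} and Corollary~\ref{cor} in \S\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

Until the end of \S\ref{sec:discharge}, $\Gamma\in\NNG$ is $4$-regular and infinite. The \emph{pattern} of a vertex is the list of the degrees of its four faces. Since their reciprocals sum to at least $1$, it is one of
\begin{equation}\label{eq:patterns}
\begin{gathered}
(3,3,3,k);\qquad (3,3,4,k),\ 4\leq k\leq12;\qquad (3,3,5,k),\ 5\leq k\leq7;\\
(3,3,6,6);\qquad (3,4,4,k),\ 4\leq k\leq6;\qquad (4,4,4,4).
\end{gathered}
\end{equation}
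In particular, distinct large faces have no common vertex.

We write $T$, $Q$, $P$ for a triangle, a square and a pentagon, and $H$ for any face of degree at least $5$. Let $z$ be a vertex of a large face $\sigma$. The two edges at $z$ that are not on $\sigma$ are its \emph{spokes}. The three other faces at $z$, read in order, form up to reversal one of the words
\[
TTT,\quad TQT,\quad QTT,\quad TPT,\quad PTT,
\]
called the \emph{type} of $z$. The last two types require $|\sigma|=7$.

\begin{lemma}\label{lem:finite}
$\Gamma$ has only finitely many vertices of positive curvature, pentagons and large faces.
\end{lemma}

\begin{proof}
All faces have degree at most $12$, so every positive value of $\Phi$ is at least $1/132$. By Theorem~\ref{thm:DM}, finitely many vertices have positive curvature. These include all vertices of $k$-gons with $k\neq3,4,6,12$. It remains to find a vertex of positive curvature on or adjacent to any given $12$-gon $\sigma$. A vertex of type $TTT$ will do, so two cases are left.

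\emph{Case 1. All vertices of $\sigma$ have type $TQT$.} Let $zx_1yx_2$ be the square at a vertex $z$ of $\sigma$. Each $x_i$ lies on a triangle and two squares that meet $\sigma$. If $\Phi(x_1)=\Phi(x_2)=0$, the fourth faces at $x_1$ and $x_2$ are hexagons. Then $y$ lies on a square and two hexagons, contrary to \eqref{eq:patterns}.

\emph{Case 2. Some vertex $z$ has type $QTT$.} Let its faces be $z_0zyp$, $zyx$ and $zxz_1$, with $z_0,z_1$ on $\sigma$. The vertex $x$ lies on these two triangles and on the middle face at $z_1$, which has degree at most $4$. Suppose $\Phi(x)=0$. Then the fourth face at $x$ is a $12$-gon $\sigma'$ containing the edge $xy$. So the fourth face at $y$ is a triangle $ypy'$ with $y'$ on $\sigma'$. The faces at $p$ are now the square, this triangle, the middle triangle at $z_0$, and the middle face at $y'$. The last has degree at most $4$, so $\Phi(p)>0$.
\end{proof}

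From now on \emph{angles are measured in units of $\pi/6$}, so that a straight angle is $6$. On a polyhedral surface $M$, an interior point of total angle $\alpha$ has curvature $12-\alpha$. Let $K(M)$ be the sum of the curvatures of the interior points. The classical theorems of Gauss--Bonnet, Cohn-Vossen and Huber apply to polyhedral surfaces after smoothing the cone points.

\begin{theorem}[\cite{CV35,Hu57}]\label{thm:CV}
Let $M$ be a complete connected polyhedral surface without boundary, with finitely many points of negative curvature. Then $M$ has finite topological type and $K(M)\leq12\chi(M)$. In particular $K(M)\leq24$, and $K(M)\leq12$ if $M$ is not compact.
\end{theorem}

Now let $M$ be a complete connected polyhedral surface with boundary, of finite topological type, with finitely many cone points and corners. Let $\alpha(c)$ be the interior angle at a corner $c$, and let $m(M)$ be the number of non-compact boundary components. The double of $M$ has Euler characteristic $2\chi(M)-m(M)$ and curvature $2K(M)+\sum_c(12-2\alpha(c))$. Hence
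\begin{equation}\label{eq:theta}
\theta(M):=12\chi(M)-6m(M)+\sum_c\bigl(\alpha(c)-6\bigr)-K(M)\geq0.
\end{equation}

For Theorem~\ref{thm:main}(c) we also use the standard description of flat ends, see e.g. \cite[Appendix~B]{Nie} or \cite{Sa20}. A complete polyhedral plane with finitely many cone points and total curvature $K\in(0,12)$ is isometric, outside compact sets, to the Euclidean cone of angle $12-K$. Applied to the double, this gives the following.

\begin{lemma}\label{lem:end}
If $M$ as above is homeomorphic to a closed half-plane and $0<\theta(M)<6$, then $M$ is isometric, outside compact sets, to a Euclidean sector of angle $\theta(M)$.
\end{lemma}

\section{Some properties of square regions}\label{sec:regions}

Let $S$ be the following polyhedral plane. The triangles and squares of $\Gamma$ are regular with side one. A $k$-gon with $k\geq5$ is made of $k$ unit equilateral triangles around a \emph{center}. (For hexagons this subdivision is used in \cite{HJL15,HS22}.) Thus faces $T$, $Q$, $H$ have angles $2$, $3$, $4$, and the center of a $k$-gon has curvature $12-2k$. A vertex $x$ lying on $t$ triangles and $h$ faces of kind $H$ has curvature
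\[
\kappa(x)=t-h,
\]
which is non-negative by \eqref{eq:patterns}. We have $12\Phi(x)=\kappa(x)+\sum(12/|\sigma|-2)$, where the sum is over the $H$-faces at $x$. Therefore
\begin{equation}\label{eq:total}
12\,\Phi(\Gamma)=K(S)=\sum_x\kappa(x)+\sum_{k\geq5}(12-2k)F_k(\Gamma).
\end{equation}
If $\kappa(x)>0$, then $\Phi(x)>0$ or $x$ is on a $12$-gon. So $S$ has finitely many cone points by Lemma~\ref{lem:finite}. Its only points of negative curvature are the centers of the large faces.

\begin{definition}
A \emph{wall} is an edge between a square and a face that is not a square. A \emph{seam} is an edge between two triangles or between two $H$-faces. A \emph{fan} at a vertex $x$ whose pattern is not $(4,4,4,4)$ is a maximal sequence of consecutive squares around $x$. There are two kinds of \emph{tokens} at $x$.
\begin{enumerate}[(i)]
\item A \emph{seam token} is the end at $x$ of a seam between two triangles, provided that the other two faces at $x$ are not both $H$-faces.
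\item A \emph{fan token} is a fan with a triangle on each side. The two triangles may coincide.
\end{enumerate}
\end{definition}

Table~\ref{tab:tokens} lists the cyclic arrangements of faces allowed by \eqref{eq:patterns}. It shows that \emph{every vertex $x$ carries exactly $\kappa(x)$ tokens}. We regard each token as one unit of curvature.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
Faces around $x$ & Seam tokens & Fan tokens & $\kappa(x)$\\
\hline
$TTTT$ & 4&0&4\\
$TTTQ$ & 2&1&3\\
$TTTH$ & 2&0&2\\
$TTQQ$ & 1&1&2\\
$TQTQ$ & 0&2&2\\
$TTQH$ & 1&0&1\\
$TQTH$, $TQQQ$ & 0&1&1\\
$TTHH$, $THTH$, $QQQQ$ & 0&0&0\\
$TQQH$, $TQHQ$ & 0&0&0\\
\hline
\end{tabular}
\medskip
\caption{The tokens at a vertex.}\label{tab:tokens}
\end{table}

A fan that is not a token has a triangle on one side and an $H$-face on the other. We call it \emph{mixed}. Either it consists of two squares, at a vertex $TQQH$, or it consists of one square, and then we call it a \emph{bend}. A fan token at a vertex of a large face is a \emph{root}. Roots occur exactly at the vertices of type $TQT$, and we identify them with these vertices. The only other fans at vertices of large faces are the bends at vertices of type $QTT$.

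Glue the squares of $\Gamma$ along their common edges, and make no further identifications. The components of the resulting surface are the \emph{regions}. A region $R$ is flat. Its boundary edges are walls, and its boundary vertices are fans. Fans of one, two and three squares have angles $3$, $6$ and $9$. Let $r(R)$ be the number of roots of $R$, let $s(R)$ be the number of its other fan tokens, and let $b(R)$ be the number of its bends. We call $R$ \emph{deficient} if $s(R)<r(R)$.

\begin{lemma}\label{lem:bends}
A deficient region has at most two bends. If it is infinite, it has at most one.
\end{lemma}

\begin{proof}
Roots and bends have angle $3$, and every fan of angle $9$ is a token that is not a root. So the double of $R$ has curvature at least $6(r+b-s)$. By Theorem~\ref{thm:CV}, $b\leq4-(r-s)$, and $b\leq2-(r-s)$ if $R$ is infinite.

It remains to show that $r-s$ is even for finite $R$. The number of fans of $R$ equals the number of its boundary edges, which is even because each square has four sides. Along a boundary circle, the face outside $R$ switches between $T$ and $H$ exactly at the mixed fans. So the number of mixed fans is even, and hence so is $r+s$.
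\end{proof}

\section{The structure around large faces}\label{sec:large}

We define paths, called \emph{traces}, that leave the large faces along spokes.

\emph{Wall traces.} Two wall traces start at each root of a deficient region $R$, one along each spoke. Each follows the boundary of $R$ until it first reaches a fan token of $R$ or a vertex of a large face. All its inner fans are mixed, and the bends among them are called the bends of the trace.

\emph{Seam traces.} One seam trace starts at each vertex of type $QTT$ or $PTT$, along the spoke between the two triangles. A vertex $TTHH$ has exactly two seams. If the trace arrives at such a vertex, and this vertex is not on a large face, it continues along the other seam. At any other vertex it stops. Seam traces have no bends.

A trace that never stops is infinite. Both continuation rules are reversible, and no inner vertex of a trace is on a large face. So no trace repeats an edge, and two different traces with a common edge are the same finite path, run in opposite directions.

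A trace that ends on a large face, possibly the one where it started, is a \emph{bridge}. We identify a bridge with its reverse. Any other finite trace is \emph{successful}. A successful wall trace ends at a fan token that is not a root, and at most two traces end at the same fan token. Both ends of a seam between two $H$-faces are vertices $TTHH$. Hence a successful seam trace ends at a seam token, namely the end of its last edge, and no other trace ends at this token.

A \emph{ray} is an infinite trace without bends. A root is \emph{free} if neither of its spokes lies on a bridge or a ray.

\begin{lemma}\label{lem:free}
Every region $R$ has at most $s(R)$ free roots.
\end{lemma}

\begin{proof}
We may assume that $R$ is deficient. Let it have $n$ free roots. Each of the $2n$ traces starting at them is successful, or is infinite and has a bend. Infinite traces are edge-disjoint, so by Lemma~\ref{lem:bends} at most one trace is of the second kind. Thus $2s(R)\geq2n-1$, and $s(R)\geq n$.
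\end{proof}

A pentagon is \emph{shared} if it meets at least two large faces. In a shared pentagon we draw the segments, called \emph{radii}, from the center to all its vertices that lie on large faces.

\begin{lemma}\label{lem:radii}
At the center of a shared pentagon, the angle between consecutive radii is at most $6$.
\end{lemma}

\begin{proof}
Each side subtends the angle $2$. So the claim can fail only if there are exactly two radii, ending at adjacent vertices $x,y$. These lie on different large faces, each of which meets the pentagon in a single vertex. Hence both have type $TPT$. The face across $xy$ is then a triangle $xyv$, and its edges $xv$ and $yv$ lie on the two large faces. So $v$ is on both, a contradiction.
\end{proof}

At each bend of a bridge we move the bridge slightly into its region, so that it cuts across the corner of the square by a short segment. The remaining inner vertices of bridges and rays are of the form $TQQH$ or $TTHH$. Such a vertex has no token, has only two edges that are walls or seams, and has angle $6$ on each side of the trace. Consequently the bridges and rays are now simple and pairwise disjoint, except at their ends on large faces.

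Let $X$ be the union of the closed large faces, the bridges, the rays and the radii. By Lemma~\ref{lem:finite} this is a finite union. By the preceding paragraph,
\begin{equation}\label{eq:off}
\text{a vertex in $X$ that carries a token lies on a large face.}
\end{equation}
Remove the large faces from $S$ and cut along the rest of $X$. We call the resulting connected surfaces with boundary the \emph{domains}. Their interior points have non-negative curvature, and \eqref{eq:theta} applies to each of them.

The boundary of a domain consists of edges of large faces, sides of rays, and \emph{passages}. A passage is one side of a bridge, or a pair of consecutive radii of a shared pentagon. Every trace starts along an edge of a triangle that shares an edge with the large face. We call this side of the trace its \emph{narrow side}. For a wall trace it is the side facing away from the region.

\section{The discharging rules and the proof of Theorem~\ref{thm:main}}\label{sec:discharge}

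At a vertex $z$ of a large face, $X$ divides the angle outside the face into one or more corners of domains. We send curvature to these corners by three rules.
\begin{enumerate}[(R1)]
\item The corner at a free root receives a fan token of its region that is not a root. By Lemma~\ref{lem:free}, these tokens can be chosen distinct.
\item If a seam trace is successful, the token at its end goes to the corner containing its first edge.
\item A pentagon that meets exactly one large face sends the curvature $2$ of its center to the corners containing it at the common vertices. It sends $2$ if there is one common vertex, and $1$ to each if there are two.
\end{enumerate}

No curvature is sent twice. Moreover, a corner of a domain $\Sigma$ receives curvature only from interior points of $\Sigma$. For (R1), this holds by \eqref{eq:off} and because $X$ enters a region only to cut off small triangles at bends. For (R2), a successful seam trace meets $X$ only at its starting point. For (R3), the interior of the pentagon misses $X$.

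The \emph{weight} $w(c)$ of any corner $c$ of a domain is $\alpha(c)-6$ minus the curvature that $c$ receives. If $c$ is at a vertex of a large face, let $e(c)\in\{0,1,2\}$ be the number of its sides that do not lie on that face.

\begin{lemma}\label{lem:weights}
The corners at vertices of large faces have the weights in Table~\ref{tab:weights}. In particular, they satisfy $w(c)\leq-e(c)$.
\end{lemma}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|l|c|}
\hline
Type & $e(c)=0$ & $e(c)=1$ & $e(c)=2$\\
\hline
$TTT$ & $TTT\ (0)$ & $TT\ (-2)$, $T\ (-4)$ & $T\ (-4)$\\
$TQT$ & $TQT\ (0)$ & $TQ\ (-1)$, $T\ (-4)$ & $Q\ (-3)$\\
$QTT$ & $QTT\ (0)$ & $QT\ (-1)$, $TT\ (-3)$, $Q\ (-3)$, $T\ (-4)$ & $T\ (-4)$\\
$TPT$ & $TPT\ (0)$ & $TP'\ (-2)$ & \\
$PTT$ & $PTT\ (0)$ & $PT\ (-1)$, $P'TT\ (-1)$, $P'\ (-4)$, $T\ (-4)$ & $P'T\ (-2)$\\
\hline
\end{tabular}
\medskip
\caption{The possible corners, named by the faces they contain, with their weights. Here $P'$ is a half of the angle of a pentagon, cut off by a radius.}\label{tab:weights}
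\end{table}

\begin{proof}
The angle outside the large face can be divided only along walls, seams and radii. This gives the listed corners. The angles of $T,Q,P,P'$ are $2,3,4,2$. An undivided corner $TQT$ is at a free root, so it receives $1$. At a vertex of type $QTT$ or $PTT$, a corner containing both triangles receives $1$ by (R2), since the seam trace is then neither a bridge nor a ray. A pentagon whose angle is undivided is not shared, so by (R3) it gives $2$ at a vertex of type $TPT$ and $1$ at a vertex of type $PTT$. Nothing else is received.
\end{proof}

\begin{prop}\label{prop:domain}
Let $\Sigma$ be a domain whose boundary contains $j$ passages and $u$ narrow sides of rays. Let $p$ be the number of pentagons in $\Sigma$ that meet no large face. Then
\begin{equation}\label{eq:key}
0\leq\theta(\Sigma)\leq12\chi(\Sigma)-8m(\Sigma)-3u-2j-2p.
\end{equation}
\end{prop}

\begin{proof}
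Write $\chi=\chi(\Sigma)$ and $m=m(\Sigma)$. The curvature $K(\Sigma)$ is at least $2p$ plus the amount received by the corners of $\Sigma$. So \eqref{eq:theta} gives
\[
0\leq\theta(\Sigma)\leq12\chi-6m+\sum_c w(c)-2p.
\]
The corners with $e(c)=0$ have weight $0$. Divide the weight of every other corner at a large face equally among its $e(c)$ sides off that face. By Lemma~\ref{lem:weights}, each end of a passage and the end of each side of a ray get at most $-1$. The narrow side of a bridge or ray gets $-4$ at the start of the trace.

We claim that every passage has total weight at most $-2$, counting its two ends and its inner corners.

\emph{Case 1. The passage is a pair of radii, a side of a seam trace, or the side of a wall trace facing its region.} All inner angles are at most $6$; for radii this is Lemma~\ref{lem:radii}. So the two ends give the claim.

\emph{Case 2. The passage is the narrow side of a wall trace.} Each bend contributes $3$ in total, and the region has at most two bends by Lemma~\ref{lem:bends}. If the trace ends at a root, the weight is at most $-4-4+2\cdot3=-2$. Otherwise it ends at a vertex of type $QTT$. The fan there is itself a bend of the region, so the trace has at most one bend. The corner at that end is $TT$ or $T$, and it gives the passage at most $-2$. The weight is then at most $-4-2+3=-3$.

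This proves the claim. Each non-compact boundary component contains exactly two sides of rays. So the sides of rays have total weight at most $-4u-(2m-u)$. Hence $\sum_cw(c)\leq-2m-3u-2j$, and \eqref{eq:key} follows.
\end{proof}

For part (c) of the theorem we must exclude one value of $\theta$.

\begin{lemma}\label{lem:thirty}
No domain $\Sigma$ homeomorphic to a closed half-plane has $\theta(\Sigma)=1$.
\end{lemma}

\begin{proof}
Suppose that $\theta(\Sigma)=1$. By Lemma~\ref{lem:end}, for large $a$ we may identify a neighborhood of infinity in $\Sigma$ with
\[
W=\{(\xi,\eta):\ \xi\geq a,\ 0\leq\sqrt3\,\eta\leq\xi\}.
\]
Its two unbounded sides lie on rays, so they consist of walls and seams. We take $a$ so large that $\kappa=0$ at all vertices in $W$, and all $H$-faces meeting $W$ are hexagons.

Consider a horizontal half-line $\ell\subset W$ made of edges. Call it \emph{uniform} if, at each inner vertex, exactly two faces lie above $\ell$, and they are either two squares or a triangle and a hexagon. Every such half-line in the lower side of $W$ is uniform.

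Let $\ell$ be uniform, starting at $(\xi,\eta)$ with $\xi\geq a+2$. The faces on top of its edges are all squares, or are alternately triangles and hexagons. Those far to the right lie in $W$. Consecutive ones share an edge that is neither a wall nor a seam, so all of them lie in $W$. In the first case they form a strip of height $1$, whose upper side $\ell'$ starts at $(\xi,\eta+1)$. In the second case, the fourth face at the apex of a triangle between two hexagons is a triangle by \eqref{eq:patterns}. It lies in $W$ for the same reason. These faces together form a strip of height $\sqrt3$, whose upper side $\ell'$ starts at $(\xi',\eta+\sqrt3)$ with $\xi\leq\xi'\leq\xi+1$.

At an inner vertex of $\ell'$, the two faces below are two squares, or a triangle and a hexagon. Since $t-h=\kappa=0$, the two faces above are also two squares, or a triangle and a hexagon. So $\ell'$ is uniform.

Starting from the lower side of $W$ and iterating, we obtain points $(\xi_i,\eta_i)\in W$ with $\eta_i\to\infty$ and $\xi_i\leq\xi_0+\eta_i/\sqrt3$. This contradicts $\xi_i\geq\sqrt3\,\eta_i$.
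\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the number of rays. We distinguish two cases.

\emph{Case 1. $N=0$.} Then $X$ is compact and non-empty. The unbounded domain $\Sigma$ has $n\geq1$ boundary circles, $\chi(\Sigma)=1-n$ and $m(\Sigma)=0$. By \eqref{eq:key}, $n=1$ and $j=p=\theta(\Sigma)=0$. A boundary circle without passages is the boundary of one large face. So $\Sigma$ is the whole exterior of this face, and (a) and (b) follow.

\emph{Case 2. $N\geq1$.} Each ray has two sides, exactly one of which is narrow. So the sums of $m$ and of $u$ over all domains both equal $N$. Consider a domain with $m\geq1$. Since $\chi\leq1$, inequality \eqref{eq:key} forces $\chi=m=1$ and $u\leq1$. Thus there are exactly $N$ such domains, and each has $u=1$. For each of them \eqref{eq:key} reads
\[
0\leq\theta(\Sigma)\leq1-2j-2p,
\]
so $j=p=0$. Being simply connected, $\Sigma$ is a half-plane, bounded by two sides of rays and an arc of one large face. All angles and curvatures in \eqref{eq:theta} are integers for $\Sigma$. Hence $\theta(\Sigma)=0$ by Lemma~\ref{lem:thirty}.

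Take a large face at which a ray starts. As $j=0$, the boundary of a domain that arrives at this face along a ray leaves it along the next ray. Going once around the face, we see that only rays are attached to it, and that the domains between consecutive rays fill its whole exterior. Again (a) and (b) follow.

In both cases $X$ consists of $\sigma$ and $N$ rays, and all domains have $\theta=0$. Put $k=|\sigma|$. The terms $12\chi-6m$ sum to $6N$. There are $k+N$ corners, and their angles sum to $\sum_{z\in\partial\sigma}(8-\kappa(z))$. The inner vertices of rays have $\kappa=0$, and the center of $\sigma$ has curvature $12-2k$. Summing \eqref{eq:theta} over the domains, we get
\[
0=2k-\sum_{z\in\partial\sigma}\kappa(z)-\sum_\Sigma K(\Sigma)=12-K(S).
\]
By \eqref{eq:total}, $\Phi(\Gamma)=1$.
\end{proof}

\section{Examples and the proof of Theorem~\ref{thm:list}}\label{sec:ex}

\begin{example}\label{ex:main}
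Let $k\in\{6,7\}$ and $0\leq n\leq k$, or let $8\leq k\leq12$ and $n=0$. We construct a graph $\Gamma(k,n)$ with a central $k$-gon and exactly $n$ pentagons, whose other faces have degree $3$, $4$ or $6$. For $k\geq8$ it is the example of \cite{AHSW}.

Take a $k$-gon $z_1\cdots z_k$, with indices modulo $k$, and attach a triangle $z_iz_{i+1}x_i$ to each side. For $1\leq i\leq n$, add a pentagon $x_{i-1}z_ix_iy_i'y_i$. Between any two consecutive pentagons add the triangle $x_iy_i'y_{i+1}$.

If $n=k$, we have a disk whose $2k$ boundary vertices each lie on one triangle and one pentagon. Attach to it infinitely many successive rings of $2k$ squares.

If $1\leq n<k$, the path $y_1y_1'\cdots y_ny_n'$ has length $2n-1$. Along it attach an equilateral triangle of side $2n-1$, cut from the trihexagonal tiling so that it has small triangles in its corners. Let $v$ be its apex. If $n=0$, attach nothing and put $v=x_k$. In both cases we get a disk $D$. Its boundary consists of the zigzag $z_{n+1}x_{n+1}\cdots x_{k-1}z_k$ and two paths of length $2n+1$, from $z_k$ to $v$ and from $v$ to $z_{n+1}$. The boundary vertices $z_i$ lie on three faces of $D$, the vertices $x_{n+1},\dots,x_{k-1},v$ on one, and the others on two.

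Now take the periodic staircase in $\Z^2$ with period
\[
(\text{right},\text{down})^{k-n-1}\ \text{right}^{2n+1}\ \text{down}^{2n+1}.
\]
The unit squares above it, modulo translation by $(k+n,-k-n)$, form a half-cylinder. Glue it to $D$, starting the period at $z_{n+1}$. A boundary vertex lying on $i$ faces of $D$ then gets $4-i$ squares.

In all cases the result is $4$-regular. It is a tessellation. Indeed, two faces of the disk, or two squares, meet in at most a vertex or an edge. A square meets the disk in at most a vertex, an edge, or a path $x_{i-1}z_ix_i$ with $i>n$, and no face of the disk contains both ends of such a path. The vertex $z_i$ has pattern $(3,3,5,k)$ for $i\leq n$ and $(3,3,4,k)$ for $i>n$. All other patterns are among
\[
(3,3,5,5),\ (3,3,5,6),\ (3,3,6,6),\ (4,4,4,4),\ (3,4,4,l)\text{ with }4\leq l\leq6.
\]
So $\Gamma(k,n)\in\NNG$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
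If $\Gamma$ has no large face, then \eqref{eq:total} and Theorem~\ref{thm:DM} give $2F_5(\Gamma)\leq12$, which is (i). Otherwise, by Theorem~\ref{thm:main}, there is exactly one large face $\sigma$, and every pentagon meets it. We have $|\sigma|\leq12$. By \eqref{eq:patterns}, a vertex of $\sigma$ lies on at most one pentagon, and on none if $|\sigma|\geq8$. This gives (ii) or (iii).

Conversely, the sequences in (i), (ii) and (iii) are realized by $\Gamma(6,f_5)$, $\Gamma(7,f_5)$ and $\Gamma(k,0)$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
All claims but the last follow from Theorems~\ref{thm:main} and~\ref{thm:list}, applied to $\hat G$. For $7\leq k\leq12$, surround a wheel with $k$ rim vertices by infinitely many rings of $k$ squares. This graph has $V_k=1$, and $\Psi$ takes the values $\frac1k-\frac1{12}$, $\frac1{12}$ and $0$. Next, take a wheel with rim vertices $(i,0)$, $i\in\Z/7\Z$. For every $j\geq0$, join $(i,j)$ to the vertices $(i,j+1)$ and $(i+1,j+1)$ of a new layer. This graph has $V_5=7$, and $\Psi$ takes the values $\frac1{105}$, $\frac1{15}$, $\frac1{30}$ and $0$. The dual graphs have $F_k=1$ and $F_5=7$.
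\end{proof}

Finally, we give the finite graph mentioned in the introduction.

\begin{example}\label{ex:finite}
We build a disk whose inner vertices have degree $3$. Start with three pentagons $A_1,A_2,A_3$ around a vertex. Surround them by a ring of three pentagons $B_i$ alternating with three heptagons, where $B_i$ borders $A_i$ and $A_{i+1}$. For each $i$, attach a further pentagon along the free edge of $B_i$ and the two boundary edges next to it.

Now join the midpoints of any two edges with a common end. The new graph fills a disk with $12$ boundary edges, along which the faces have degrees $7,3,5,3$, repeated three times. Glue two copies along their boundaries so that heptagons face pentagons. The result is a $4$-regular tessellation of $\mathbb S^2$ with patterns $(3,3,5,5)$ and $(3,3,5,7)$ only. It has six heptagons and total curvature $2$, that is, $\frac13$ per heptagon.
\end{example}

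\begin{thebibliography}{AHSW21}

\bibitem[AHSW21]{AHSW} Y. Akama, B. Hua, Y. Su and L. Wang, \emph{A curvature notion for planar graphs stable under planar duality}, Adv. Math. \textbf{385} (2021), 107731. Statement numbers refer to arXiv:1909.07825.

\bibitem[CC08]{CC08} B. Chen and G. Chen, \emph{Gauss--Bonnet formula, finiteness condition, and characterizations of graphs embedded in surfaces}, Graphs Combin. \textbf{24} (2008), 159--183.

\bibitem[CV35]{CV35} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. \textbf{2} (1935), 69--133.

\bibitem[DM07]{DM07} M. DeVos and B. Mohar, \emph{An analogue of the Descartes--Euler formula for infinite graphs and Higuchi's conjecture}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3287--3300.

\bibitem[Hig01]{Hi01} Y. Higuchi, \emph{Combinatorial curvature for planar graphs}, J. Graph Theory \textbf{38} (2001), 220--229.

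\bibitem[HJL15]{HJL15} B. Hua, J. Jost and S. Liu, \emph{Geometric analysis aspects of infinite semiplanar graphs with nonnegative curvature}, J. Reine Angew. Math. \textbf{700} (2015), 1--36.

\bibitem[HS22]{HS22} B. Hua and Y. Su, \emph{Total curvature of planar graphs with nonnegative combinatorial curvature}, Trans. Amer. Math. Soc. \textbf{375} (2022), 8423--8444.

\bibitem[Hub57]{Hu57} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[Nie18]{Nie} X. Nie, \emph{Poles of cubic differentials and ends of convex $\mathbb{RP}^2$-surfaces}, arXiv:1806.06319.

\bibitem[Sa\u{g}20]{Sa20} \.I. Sa\u{g}lam, \emph{Classification of punctures on complete flat surfaces}, arXiv:2002.04994.

\bibitem[Sto76]{St76} D. A. Stone, \emph{A combinatorial analogue of a theorem of Myers}, Illinois J. Math. \textbf{20} (1976), 12--21.

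\bibitem[Woe98]{Wo98} W. Woess, \emph{A note on tilings and strong isoperimetric inequality}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 385--393.

\end{thebibliography}

\end{document}
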